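\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dO}{\mathsf{d}_\Omega}
\newcommand{\dG}{\mathsf{d}_\Gamma}
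\newcommand{\LH}{{L^2H^1}}

\title{Renormalised solutions to reaction--diffusion systems on Lipschitz compartments: Global existence, weak--strong uniqueness and partial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study entropy-dissipating reaction--diffusion systems on finitely many Lipschitz domains, coupled by nonlinear flux conditions. Neither the growth of the nonlinearities nor the way in which the domains touch is restricted. We construct global renormalised solutions and prove a stability estimate relative to every \emph{bounded weak} solution. This removes the geometric, regularity and positivity hypotheses from the theorems of Hopf and Tang (arXiv:2602.22166) and answers a question raised there. We further show that every renormalised solution obeys an exact entropy balance, is locally bounded outside a closed set of parabolic Hausdorff dimension at most the space dimension, and is uniformly bounded after a finite time. The proofs use a reflection operator that is insensitive to boundary fluxes and a truncated entropy to which De Giorgi's method applies.
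\end{abstract}

\noindent{\small\textit{Keywords and phrases:} reaction--diffusion systems, interface conditions, renormalised solutions, weak--strong uniqueness, partial regularity, De Giorgi iteration.}

{\small\tableofcontents}

\section{Introduction}

Let $\Om_1,\dots,\Om_m\subset\R^d$, $d\ge1$, be disjoint bounded Lipschitz domains with outer normals $\nu^\sm$. This article deals with densities $u=(u_1,\dots,u_n)$ that evolve according to
\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
\pa_tu_i-\operatorname{div}(A_i\nabla u_i)&=f_i^\sm(u)&&\text{in }(0,\infty)\times\Om_\sm,\\
-A_i\nabla u_i\cdot\nu^\sm&=r_i^\sm(x,u^1,\dots,u^m)\qquad&&\text{on }(0,\infty)\times\pa\Om_\sm,
\end{alignat}
\end{subequations}
where $u^\sm$ is the trace of $u$ from $\Om_\sm$. The rates are locally Lipschitz and dissipate a Boltzmann entropy. Typical examples are complex balanced mass-action reactions of any order, combined with transmission laws such as
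\[
r_i^1=-r_i^2=\one_{\Gamma_0}(x)\,k_i(u^1,u^2)\big((u_i^1)^{\gamma_i}-(u_i^2)^{\gamma_i}\big),\qquad k_i\ge0,\quad\gamma_i\ge1,
\]
written here for unit reference densities. The Borel set $\Gamma_0\subseteq\pa\Om_1\cap\pa\Om_2$ is the permeable part of the common boundary. The entropy estimate does not make such rates integrable, so it does not lead to weak solutions.

\paragraph{Renormalised solutions}
For a single domain, Fischer~\cite{Fis15} constructed global solutions by prescribing the evolution of truncations $\zeta(u)$ of the whole vector of densities. In~\cite{Fis17} he showed that they agree with a strictly positive Lipschitz solution as long as one exists. At an interface the densities on both sides have to be truncated together. Hopf and Tang~\cite{HT26} achieved this for two compartments by means of local measure-preserving bi-Lipschitz maps that exchange the two sides, and they extended both of Fischer's theorems. They assume that the interface is a compact $C^1$ manifold lying in a $C^1$ hypersurface that separates the compartments, and they note that this is needed only near the edge of the interface. Their strong solution is again Lipschitz up to the boundary and bounded away from zero. For Lipschitz domains or measurable coefficients such a solution need not exist even for a short time, and~\cite[Remark~2.8]{HT26} asks whether these requirements can be relaxed.

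\paragraph{Objectives and strategy}
We strengthen the results of~\cite{HT26} in four respects.
\begin{enumerate}[label=(\arabic*)]
\item Existence and weak--strong uniqueness hold for any number of Lipschitz compartments and any Borel interface. This covers polyhedral cell structures with multiple junctions, and membranes whose permeable part is a Cantor set of positive area.
\item The strong solution may be any non-negative bounded weak solution. Such a solution exists for a short time whenever the data are bounded. Hence renormalised solutions with bounded data are unique up to the time of $L^\infty$ blow-up.
\item Every renormalised solution satisfies the entropy balance with equality. In~\cite{HT26} the corresponding inequality is an additional hypothesis of the uniqueness theorem.
\item Every renormalised solution is a locally bounded weak solution outside a closed set of parabolic dimension at most $d$, and it is bounded for all large times.
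\end{enumerate}
In the geometry of~\cite{HT26} our solutions are exactly theirs (Proposition~\ref{prop:equiv}). To our knowledge, (2) and (4) are new even for one domain with no-flux conditions.

Two devices are used. The first replaces the exchange maps. On the half-line consider
\begin{equation}\label{eq:model}
\Pi w(x)=2w(2x)-w(x),\qquad\text{with adjoint}\qquad\Pi^*\psi(x)=\psi(x/2)-\psi(x).
\end{equation}
The function $\Pi w$ has the same boundary value as $w$, whereas $\Pi^*\psi$ vanishes at the boundary. The time derivative of $\Pi w$ is therefore determined by the interior equation for $w$, whatever the boundary flux may be. This lets us build cut-off functions that detect large traces in a neighbouring compartment, using only the charts of each domain separately. Formula~\eqref{eq:model} is a higher-order reflection in the sense of Hestenes~\cite{Hes41}, with the moment condition familiar from Sobolev spaces of negative order (cf.~\cite{LM72}).

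The second device is a functional that vanishes where all densities are below a level $k$, equals the entropy where some density is very large, and is dissipated by diffusion. The reactions then contribute nothing in the first region, have a sign in the second, and are bounded in between. Their total effect is controlled by the measure of $\{\max_iu_i>k\}$, regardless of their growth. The transition between the two regions uses Fischer's logarithmic cut-off~\cite{Fis17}, see also~\cite{Hop22,HT26}. The idea of running De Giorgi's iteration on the entropy above a level is due to Goudon and Vasseur~\cite{GV10}.

\paragraph{State of the art}
Apart from~\cite{HT26}, the global results on interface problems known to us restrict the structure or the growth of the rates. See for instance~\cite{Dis20} for scalar equations and~\cite{CP21} for linear transmission with quadratic reactions. For cross-diffusion systems, Geltner, Heitzinger and J\"ungel~\cite{GHJ26} recently proved weak--strong uniqueness for non-negative strong solutions in $L^2(0,T;W^{1,p})$, $p>d$. There the weak solution is assumed to be bounded, while its possible unboundedness is the main difficulty here.

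Global smoothness in a single domain is known for essentially quadratic reactions~\cite{CGV19,Sou18,FMT20}, and an earlier bound on the dimension of the singular set in the quadratic case appears in~\cite{GV10}. Partial H\"older regularity of \emph{bounded} solutions to cross-diffusion systems is proved in~\cite{BRZ22}, also by means of a modified entropy. For general reaction networks global smoothness is open. We refer to~\cite{AKT26} for a recent account, and for results close to equilibrium and with transport noise.

\paragraph{Outline of the paper}
Section~\ref{sec:main} contains the hypotheses, the reflection operator, the solution concept and the main results. The entropy balance is proved in Section~\ref{sec:balance}, weak--strong uniqueness in Section~\ref{sec:wsu}, regularity in Section~\ref{sec:reg} and existence in Section~\ref{sec:ex}. The appendix compares our solution concept with that of~\cite{HT26}.

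\section{Main results}\label{sec:main}

\subsection{Hypotheses and notation}

\paragraph{Assumptions on the geometry}
\begin{enumerate}[label=(G)]
\item\label{hp:G} $\Om_1,\dots,\Om_m\subset\R^d$, $m\ge1$, are pairwise disjoint bounded domains, each of which lies locally on one side of a Lipschitz graph.
\end{enumerate}
We put $\Om=\bigcup_\sm\Om_\sm$ and $\Gamma=\bigcup_\sm\pa\Om_\sm$, so that $H^1(\Om)=\prod_\sm H^1(\Om_\sm)$. An index $\sm$ is \emph{adjacent} to $x\in\Gamma$ if $x\in\pa\Om_\sm$. For $w\in H^1(\Om)$ we write $w^\sm$ for the trace from $\Om_\sm$, and $\bs w=(w^\sm)_\sm$. At a point of $\Gamma$, all tuples, sums and norms involve the adjacent indices only.

\paragraph{Assumptions on the coefficients and entropic structure}
Given constants $\bar u_i^\sm>0$, the entropy density in $\Om_\sm$ is
\[
h(s)=\sum_{i=1}^n\Big(s_i\log\frac{s_i}{\bar u_i^\sm}-s_i+\bar u_i^\sm\Big)\ge0,\qquad s\in[0,\infty)^n,
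\]
and $H(u)=\int_\Om h(u)$. We suppress the dependence of $h$ and $f$ on $\sm$, and that of $r$ on $x$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{hp:A} $A_i\in L^\infty(\Om;\R^{d\times d})$, and there is $\mathfrak a>0$ with $\xi\cdot A_i\xi\ge\mathfrak a|\xi|^2$ a.e.\ for all $\xi\in\R^d$.
\item $f:[0,\infty)^n\to\R^n$ is Lipschitz on bounded sets, and $\dO(s):=-f(s)\cdot Dh(s)\ge0$ for $s\in(0,\infty)^n$.
\item\label{hp:r} $r^\sm(x,\bs s)\in\R^n$ is Borel in $x\in\pa\Om_\sm$. On bounded sets of $\bs s\ge0$ it is bounded and Lipschitz, uniformly in $x$. Moreover, $\dG(\bs s):=\sum_\sm r^\sm(\bs s)\cdot Dh(s^\sm)\ge0$ if all components of $\bs s$ are positive.
\end{enumerate}
Hypotheses \ref{hp:G} and \ref{hp:A}--\ref{hp:r} are in force throughout, and constants may depend on the objects appearing in them. Impermeable parts of the boundary correspond to $r^\sm(x,\cdot)=0$. Reactions on the boundary are allowed.

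Letting one component tend to zero in the entropy conditions gives $f_i\ge0$ where $s_i=0$, and $r_i^\sm\le0$ where $s_i^\sm=0$. On bounded sets we thus have $f_i\ge-Cs_i$ and $r_i^\sm\le Cs_i^\sm$. Consequently, on bounded sets,
\begin{equation}\label{eq:onesided}
f_i(s)D_ih(s+\ve)\le C,\qquad-r_i^\sm(\bs s)D_ih(s^\sm+\ve)\le C\qquad(0\le\ve\le1),
\end{equation}
where $\ve$ is added to each component and $0\cdot\log0=0$. With this convention $\dO$ and $\dG$ are lower semicontinuous on the closed orthants. They take values in $[0,\infty]$ there, as one sees by shifting the argument by $\ve\downarrow0$. The entropy dissipation is
\[
\mathcal D(u)=\int_\Om\Big(4\sum_i\nabla\sqrt{u_i}\cdot A_i\nabla\sqrt{u_i}+\dO(u)\Big)+\int_\Gamma\dG(\bs u).
\]

\paragraph{Notation}
Below, $I=(t_1,t_2)$ with $0\le t_1<t_2<\infty$. The symbols $\iint$ and $\iint_\Gamma$ denote integrals over $I\times\Om$ and $I\times\Gamma$, where $\Gamma$ carries the measure $\mathcal H^{d-1}$. We write $\LH=L^2(I;H^1(\Om))$ and $|\nabla\sqrt u|^2=\sum_i|\nabla\sqrt{u_i}|^2$. We shall use the standard inequalities
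\begin{gather}
\int_\Gamma|\bs w|^2\le\ve\int_\Om|\nabla w|^2+C_\ve\int_\Om w^2,\label{eq:trace}\\
\|w\|^2_{L^{2+4/d}(I\times\Om)}+\|\bs w\|^2_{L^{2+2/d}(I\times\Gamma)}\le C\Big(\sup_{t\in I}\|w(t)\|^2_{L^2}+\|w\|^2_{\LH}\Big).\label{eq:emb}
\end{gather}
The constant in~\eqref{eq:emb} is independent of $I$. This inequality follows from the Gagliardo--Nirenberg inequality and the $W^{1,1}$ trace theorem applied to $|w|^{2+2/d}$.

We fix $\theta\in C^\infty(\R;[0,1])$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$, and we set $\lambda(z)=\theta(2|z|^2)$ for $z\in\R^m$. The functions $1-\theta$ and $1-\lambda$ are non-negative and have bounded second derivatives, so
\begin{equation}\label{eq:glaeser}
|\theta'|^2\le C(1-\theta),\qquad|D\lambda(z)|^2\le C(1-\lambda(z))\le C'|z|^2.
\end{equation}

\subsection{Geometric preliminaries}

\begin{lemma}[Transfer operator]\label{l:transfer}
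There is a linear operator $\Lambda=(\Lambda_1,\dots,\Lambda_m)$, bounded from $L^p(\Om)$ to $L^p(\Om)^m$ for $1\le p\le\infty$ and from $H^1(\Om)$ to $H^1(\Om)^m$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $w\in H^1(\Om)$, the traces of $\Lambda_\tau w$ from all adjacent compartments agree a.e.\ on $\Gamma$. On $\pa\Om_\tau$ they equal $w^\tau$.
\item The $L^2$-adjoint $\Lambda^*$ is bounded from $H^1(\Om)^m$ to $H^1_0(\Om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sm$. Near a point of $\pa\Om_\sm$, a rigid motion and a shear $(x',x_d)\mapsto(x',x_d+\eta(x'))$ give a measure-preserving bi-Lipschitz chart $\{|x'|<R,\ |x_d|<R\}$ in which $\Om_\sm=\{x_d>0\}$. Choose finitely many such charts and smooth functions $\alpha_l$, compactly supported in the part $\{|x_d|<R/2\}$ of the $l$-th chart, with $\sum_l\alpha_l=1$ on $\pa\Om_\sm$. Define
\[
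\Pi_\sm w=\sum_l\alpha_l\,\big(2w(x',2|x_d|)-w(x',|x_d|)\big),
\]
each summand being written in its own chart. This operator uses only $w|_{\Om_\sm}$. It is bounded from $L^p(\Om_\sm)$ to $L^p(\R^d)$ and from $H^1(\Om_\sm)$ to $H^1(\R^d)$, and it preserves the trace on $\pa\Om_\sm$. With $\psi_l(x',x_d)=(\alpha_l\psi)(x',x_d)+(\alpha_l\psi)(x',-x_d)$, its adjoint is
\[
\Pi_\sm^*\psi=\sum_l\big(\psi_l(x',x_d/2)-\psi_l(x',x_d)\big)\one_{\{x_d>0\}}.
\]
Each summand has zero trace at $x_d=0$ and vanishes near the boundary of its chart. Hence $\Pi_\sm^*$ is bounded from $H^1(\R^d\setminus\pa\Om_\sm)$ to $H_0^1(\Om_\sm)\subset H^1(\R^d)$.

Now set $\Lambda_\tau w=\Pi_\sm\Pi_\tau w$ in $\Om_\sm$. Its trace from $\Om_\sm$ is that of $\Pi_\tau w\in H^1(\R^d)$, which gives~(i). Assertion~(ii) follows from $\Lambda_\tau^*\psi=\sum_\sm\Pi_\tau^*\Pi_\sm^*(\one_{\Om_\sm}\psi)$.
\end{proof}

\subsection{Solution concept and main results}

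Let $\cV=L^\infty(I\times\Om)\cap\LH$, normed by the sum of the two norms, and let $\cT=C_c^1(I;H^1(\Om)\cap L^\infty(\Om))$. A sequence converges \emph{boundedly} if it is bounded in $L^\infty$ and converges in $\LH$. We denote by $\cW$ the space of all $w\in\cV$ for which there are $J\in L^2(I\times\Om)^d$, $J_0\in L^1(I\times\Om)$ and $b^\sm\in L^1(I\times\pa\Om_\sm)$ such that
\begin{equation}\label{eq:W}
-\iint w\,\pa_t\psi=\la\pa_tw,\psi\ra:=\iint(J\cdot\nabla\psi+J_0\psi)+\iint_\Gamma\bs b\cdot\bs\psi\qquad\text{for all }\psi\in\cT.
\end{equation}
It suffices to check this for $\psi$ that are smooth on each $I\times\ol\Om_\sm$. The pairing is continuous under bounded convergence, so it extends uniquely to $\psi\in\cV$. Similar spaces are used for scalar parabolic equations with $L^1$ data, see~\cite{Por99}. Lemma~\ref{l:chain} shows that $\cW$ is an algebra contained in $C(\ol I;L^2(\Om))$.

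For $\Psi=(\Psi_1,\dots,\Psi_n)$ we abbreviate
\[
\cL_u(\Psi)=\iint\Big(\Psi\cdot f(u)-\sum_i\nabla\Psi_i\cdot A_i\nabla u_i\Big)-\iint_\Gamma\sum_\sm\Psi^\sm\cdot r^\sm(\bs u).
\]
For renormalised solutions, gradients and traces of $u_i$ are expressed through those of $\sqrt{u_i}$. For example, $\nabla\log u_i\cdot A_i\nabla u_i$ means $4\nabla\sqrt{u_i}\cdot A_i\nabla\sqrt{u_i}$. A \emph{truncation} is a function $\zeta\in C^\infty([0,\infty)^n)$ that is constant outside a bounded set. We call $\vp\in\cW$ \emph{admissible} for $u$ if its traces vanish a.e.\ on $\{|\bs u|>K\}\subset I\times\Gamma$ for some $K<\infty$.

\begin{definition}[Renormalised solutions]\label{def:ren}
Let $u_0\ge0$ with $H(u_0)<\infty$. A function $u\ge0$ is a renormalised solution to~\eqref{eq:sys} with initial value $u_0$ if the following holds.
\begin{enumerate}
\item Regularity: $u\in C([0,\infty);L^1(\Om)^n)$, $u(0)=u_0$, and for all $T<\infty$ we have $\sqrt{u_i}\in L^2(0,T;H^1(\Om))$ and
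\begin{equation}\label{eq:finite}
\sup_{t\le T}H(u(t))+\int_0^T\mathcal D(u)\,dt<\infty.
\end{equation}
\item Evolution equations: for every $I$, every truncation $\zeta$ and every admissible $\vp$,
\begin{equation}\label{eq:ren}
\int_\Om\vp\,\zeta(u)\Big|_{t_1}^{t_2}-\la\pa_t\vp,\zeta(u)\ra=\cL_u\big(\vp\,D\zeta(u)\big).
\end{equation}
\end{enumerate}
\end{definition}

Thus we impose Fischer's identity in each compartment, for test functions that vanish where the interface rates are uncontrolled. No reflection enters the definition.

\begin{theorem}[Existence]\label{thm:ex}
For every $u_0\ge0$ with $H(u_0)<\infty$ there is a renormalised solution.
\end{theorem}

\begin{theorem}[Entropy balance]\label{thm:balance}
Let $u$ be a renormalised solution. For every $I$ and every Lipschitz function $\psi$ on $\ol I\times\R^d$,
\begin{equation}\label{eq:balance}
\int_\Om\psi\,h(u)\Big|_{t_1}^{t_2}-\iint h(u)\,\pa_t\psi=\cL_u\big(\psi\,Dh(u)\big).
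\end{equation}
In particular, $H(u(t))+\int_0^t\mathcal D(u)=H(u_0)$ for all $t\ge0$.
\end{theorem}

\begin{proposition}[Consistency]\label{prop:equiv}
Under the hypotheses of~\cite{HT26}, the renormalised solutions of~\cite[Definition~2.2]{HT26}, the dissipative renormalised solutions defined there, and the solutions of Definition~\ref{def:ren} are the same, up to modification on a null set of times.
\end{proposition}

\begin{definition}[Bounded weak solutions]
Let $I=(0,T)$. A function $U\in\cV^n$ with $U\ge0$ is a bounded weak solution on $[0,T]$ if $-\iint U\cdot\pa_t\Psi=\cL_U(\Psi)$ for all $\Psi\in\cT^n$.
\end{definition}

Such a function lies in $\cW^n$, so $U(t)$ is defined for all $t\in[0,T]$. We measure distances with $\mathfrak e(a)=a\log(1+a)$.

\begin{theorem}[Weak--strong uniqueness and stability]\label{thm:wsu}
Let $u$ be a renormalised solution and let $U$ be a bounded weak solution on $[0,T]$. Then
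\[
\int_\Om\mathfrak e\big(|u(t)-U(t)|\big)\le Ce^{Ct}\int_\Om\mathfrak e\big(|u_0-U(0)|\big)\qquad\text{for all }t\in[0,T].
\]
The constant $C$ is independent of $u$ and $T$, and depends on $U$ only through an upper bound for $\|U\|_{L^\infty}$. In particular, $u=U$ on $[0,T]$ if $u_0=U(0)$.
\end{theorem}

The \emph{singular set} $\Sigma$ of $u$ consists of the points of $(0,\infty)\times\ol\Om$ that have no neighbourhood in which $u$ is essentially bounded. It is relatively closed. Parabolic Hausdorff dimension refers to the metric $|x-y|+|t-t'|^{1/2}$, in which space-time has dimension $d+2$ and $(0,\infty)\times\Gamma$ has dimension $d+1$.

\begin{theorem}[Regularity]\label{thm:reg}
Let $u$ be a renormalised solution.
\begin{enumerate}[label={\rm(\alph*)}]
\item The parabolic Hausdorff dimension of $\Sigma$ is at most $d$. The weak formulation $-\iint u\cdot\pa_t\Psi=\cL_u(\Psi)$ holds for all $\Psi\in\cT^n$ whose support does not meet $\Sigma$.
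\item If $u_0$ is bounded, there is $T^*\in(0,\infty]$ such that $u$ is a bounded weak solution on $[0,T]$ for all $T<T^*$, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$. All renormalised solutions with initial value $u_0$ coincide on $[0,T^*)$.
\item There are $K_*,N_*<\infty$, depending on $u$ only through an upper bound for $H(u_0)$, such that $\|u(t)\|_{L^\infty}\le K_*$ for all $t$ outside at most $N_*$ intervals of length one. In particular, this bound holds for all large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
By standard parabolic theory, $u$ is locally H\"older continuous in $((0,\infty)\times\Om)\setminus\Sigma$, and smooth there if $A_i$ and $f$ are smooth. We do not claim that $\Sigma$ is empty, nor that uniqueness persists beyond $T^*$.
\end{remark}

\section{Entropy balance}\label{sec:balance}

\subsection{Chain rule and cut-off functions}

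The first lemma is a variant of~\cite[Lemma~4]{Fis15}.

\begin{lemma}[Chain rule]\label{l:chain}
Let $w\in\cW^N$ and $\Xi\in C^2(\R^N)$. Then $w\in C(\ol I;L^2(\Om)^N)$ and $\Xi(w)\in\cW$. For all $\psi\in\cV$,
\[
\la\pa_t\Xi(w),\psi\ra=\sum_l\la\pa_tw_l,\psi D_l\Xi(w)\ra,\qquad\int_\Om\Xi(w)\Big|_{t_1}^{t_2}=\la\pa_t\Xi(w),1\ra.
\]
\end{lemma}

\begin{proof}
Reflect $w$ evenly and $(J,J_0,\bs b)$ oddly at $t_1$ and $t_2$. Identity~\eqref{eq:W} persists, since $t\mapsto\int_\Om w\psi$ lies in $W^{1,1}(I)$ for each $\psi\in H^1\cap L^\infty$. The time mollifications $w^{(j)}$ are smooth with values in $H^1\cap L^\infty$ and converge boundedly to $w$. Their derivatives are represented by the mollified triples, which converge in $L^2\times L^1\times L^1$. Testing the equation for $w^{(j)}-w^{(j')}$ with this difference shows that $\frac{d}{dt}\|w^{(j)}-w^{(j')}\|_{L^2}^2\to0$ in $L^1(I)$. Hence $w^{(j)}$ converges in $C(\ol I;L^2)$. Both formulae hold for $w^{(j)}$, and they pass to the limit because $\psi D_l\Xi(w^{(j)})$ converges boundedly.
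\end{proof}

Replacing $\vp$ by $\vp\psi$ in~\eqref{eq:ren}, with $\psi\in\cT$, we find
\begin{equation}\label{eq:ren.diff}
\vp\zeta(u)\in\cW,\qquad\la\pa_t(\vp\zeta(u)),\psi\ra=\la\pa_t\vp,\psi\zeta(u)\ra+\cL_u\big(\psi\vp D\zeta(u)\big).
\end{equation}
Conversely,~\eqref{eq:ren.diff} implies~\eqref{eq:ren} by Lemma~\ref{l:chain}. It is therefore enough to verify~\eqref{eq:ren} for $\vp$ with compact support in time.

A \emph{generalised truncation} is a function $\zeta(s)=c+\Xi(s,h(s))$ with $c\in\R$ and $\Xi\in C_c^\infty(\R^{n+1})$. We also introduce
\begin{equation}\label{eq:q}
q=\sum_i|D_ih(u)||\nabla u_i|,\qquad\text{so that}\qquad q^2\le C(2+h(u))\log(2+h(u))\,|\nabla\sqrt u|^2.
\end{equation}
Since $u\in L^{1+2/d}(I\times\Om)$ by~\eqref{eq:emb}, we have $q\in L^1(I\times\Om)$.

\begin{lemma}[Cut-off functions]\label{l:cut}
Let $u$ be a renormalised solution.
\begin{enumerate}[label={\rm(\roman*)}]
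\item Identities~\eqref{eq:ren} and~\eqref{eq:ren.diff} hold for generalised truncations.
\item Let $Y$ be a generalised truncation and let $\alpha$ be Lipschitz on $\R^d$. Put $z=\Lambda(\alpha Y(u))$ and $X=\lambda(z)$. Then $X\in\cW$ and
\begin{equation}\label{eq:dtX}
\la\pa_tX,\psi\ra=\cL_u\big(\alpha\,\Lambda^*(\psi D\lambda(z))\,DY(u)\big),
\end{equation}
where the right-hand side contains no boundary term. The traces of $X$ from all adjacent compartments agree. They vanish wherever $\alpha Y(u^\tau)=1$ for some adjacent $\tau$.
\item For $M\ge2$ let $Y_M=1-\theta(h/M)$ and $X_M=\lambda(\Lambda Y_M(u))$. Then $X_M$ is admissible, and
\[
\|1-X_M\|_{\LH}\le CM^{-1/4},\qquad|\la\pa_tX_M,\psi\ra|\le CM^{-1/4}\|\psi\|_{\cV}.
\]
Here $C$ may depend on $I$, and it depends on $u,f,r$ only through a bound for~\eqref{eq:finite}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In each compartment we use~\eqref{eq:ren} with $\zeta_\ve(s)=c+\Xi(s,h(s+\ve))$ and let $\ve\downarrow0$. The quantities $\sqrt{s_i}D_i\zeta_\ve$ and $\sqrt{s_is_j}D_{ij}\zeta_\ve$ are uniformly bounded, and $\nabla\sqrt{u_i}=0$ a.e.\ on $\{u_i=0\}$. Hence $\zeta_\ve(u)\to\zeta(u)$ boundedly, and the gradient terms converge. By~\eqref{eq:onesided} and~\eqref{eq:finite}, each single product $f_i(u)D_ih(u)$ is integrable on sets where $u$ is bounded. Likewise $r_i^\sm(\bs u)D_ih(u^\sm)$ is integrable on sets where $\bs u$ is bounded. The remaining terms thus converge by dominated convergence.

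(ii) For $\psi\in\cT^m$, the function $\alpha\Lambda^*\psi\in\cT$ has zero traces and is therefore admissible. This gives
\[
-\iint z\cdot\pa_t\psi=\cL_u\big(\alpha\,\Lambda^*\psi\,DY(u)\big)=\iint\big(J\cdot\nabla\Lambda^*\psi+J_0\Lambda^*\psi\big)
\]
with some $J\in L^2$ and $J_0\in L^1$. The first term is a bounded functional on $\LH$, and the second equals $\iint\Lambda J_0\cdot\psi$. Thus $z\in\cW^m$, and Lemma~\ref{l:chain} yields~\eqref{eq:dtX}. The statements on traces follow from Lemma~\ref{l:transfer}(i), because $\lambda(z)=0$ for $|z|\ge1$.

(iii) Admissibility follows from (ii). Writing $h=h(u)$, we have
\begin{equation}\label{eq:XM}
\|1-X_M\|_{\LH}+\|\Lambda Y_M(u)\|_{\LH}\le C|\{h>M\}|^{1/2}+\frac CM\|q\one_{\{h\le2M\}}\|_{L^2}.
\end{equation}
For $w\in\cV$ with zero traces, the formula $DY_M=-M^{-1}\theta'(h/M)Dh$ gives
\begin{multline}\label{eq:LM}
|\cL_u(wDY_M(u))|\le\frac CM\|\nabla w\|_{L^2}\|q\one_{\{h\le2M\}}\|_{L^2}\\
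+\frac CM\|w\|_{L^\infty}\iint_{\{M\le h\le2M\}}\Big(\frac{q^2}M+|\nabla\sqrt u|^2+\dO(u)\Big).
\end{multline}
By~\eqref{eq:q}, $\|q\one_{\{h\le2M\}}\|_{L^2}^2\le CM\log M$. Moreover, $|\{h>M\}|\le C/M$, and $w=\Lambda^*(\psi D\lambda(\Lambda Y_M(u)))$ satisfies $\|w\|_{\cV}\le C\|\psi\|_{\cV}$. Both estimates follow.
\end{proof}

\subsection{Proof of the entropy balance}

As in~\cite{Fis17}, we truncate the entropy density. The errors caused by the interface cut-off are of borderline size, so the truncation levels have to be selected.

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Write $h=h(u)$. By~\eqref{eq:q} and Fubini's theorem,
\[
\sum_{j\ge1}\frac1{j\,2^j}\iint_{\{h\le2^{j+2}\}}q^2\le C\iint|\nabla\sqrt u|^2<\infty.
\]
Since $\sum1/j$ diverges, there is a sequence $M\to\infty$ along which $\|q\one_{\{h\le4M\}}\|_{L^2}=o(M^{1/2})$. Let $S_M(a)=\int_0^a\theta(b/2M)\,db$. As $h\in L^1$, we have $\iint S_M(h)^2=o(M)$ and $|\{h>M\}|=o(1/M)$. Together with~\eqref{eq:XM} this gives
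\[
\|S_M(h)\|_{\LH}=o(M^{1/2}),\qquad\|1-X_M\|_{\LH}+\|\Lambda Y_M(u)\|_{\LH}=o(M^{-1/2}).
\]
Identity~\eqref{eq:ren} with $\zeta=S_M\circ h$ and $\vp=\psi X_M$ reads
\[
\int_\Om\psi X_MS_M(h)\Big|_{t_1}^{t_2}-\iint X_MS_M(h)\,\pa_t\psi-\la\pa_tX_M,\psi S_M(h)\ra=\cL_u\big(\psi X_MS_M'(h)Dh(u)\big).
\]
The function $w=\Lambda^*\big(\psi S_M(h)D\lambda(\Lambda Y_M(u))\big)$ satisfies $\|w\|_{L^\infty}\le CM$ and $\|w\|_{\LH}=o(M^{1/2})$. By~\eqref{eq:dtX} and~\eqref{eq:LM}, the third term on the left tends to zero. On the right, the term containing $\nabla X_M$ is $o(M^{-1/2})\,o(M^{1/2})$, and the term containing $S_M''$ is at most $CM^{-1}\|q\one_{\{h\le4M\}}\|_{L^2}^2=o(1)$.

At points of $\Gamma$ where $X_M\neq0$ we have $h(u^\sm)<2M$, and hence $S_M'(h(u^\sm))=1$, for all adjacent $\sm$. The boundary term therefore equals $-\iint_\Gamma\psi X_M\dG(\bs u)$. Finally, $X_M\to1$ in measure on $I\times\Om$, on $I\times\Gamma$, and on $\Om$ at each fixed time. All remaining terms converge by dominated convergence, which proves~\eqref{eq:balance}.
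\end{proof}

\section{Weak--strong uniqueness}\label{sec:wsu}

In this section and the next, $u$ is a renormalised solution, and
\[
v=\max_i\sqrt{u_i},\qquad W=v^2\log^2(2+v),\qquad K_0=2+2\max_{i,\sm}\bar u_i^\sm.
\]
We fix $K\ge K_0$. In this section, constants may depend on $K$. They do not depend on $u$, on $I$, or on the objects $k,\omega,\phi,\alpha$ introduced below.

\subsection{Excess entropy and level-set estimate}

Let $k\in[K,4K]$, and let $\omega$ be smooth and non-decreasing with $\omega=0$ on $(-\infty,k]$ and $\omega=1$ on $[k+1,\infty)$. Define $p$ by $p''(a)=\omega(a)/a$ and $p=0$ on $[0,k]$. We split the entropy as $h=P+G$, where $P(s)=\sum_ip(s_i)\ge0$. Then
\begin{equation}\label{eq:G}
0\le G\le C(1+|s|),\qquad\sqrt{s_i}\,|D_iG|\le C(1+|s|)^{1/2},\qquad D_{ij}G=\delta_{ij}\frac{1-\omega(s_i)}{s_i}.
\end{equation}
For parameters $\delta\in(0,1]$ and $L\ge1$ we set
\[
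\rho(s)=1+\sum_i\big(1-\theta(s_i/5K)\big)s_i^2,\qquad\chi=\theta(\delta\log\rho),\qquad Y=1-\theta(\rho/L^2).
\]
If $\max_is_i\le5K$, then $\chi=1$ and $Y=0$. Moreover,
\begin{equation}\label{eq:large}
D_i\chi(s)=D_iY(s)=0\quad\text{if }s_i\le5K,\qquad\qquad\omega(s_i)=1\quad\text{if }s_i\ge5K.
\end{equation}
Since $\rho$ is comparable to $(1+|s|)^2$, we obtain from~\eqref{eq:glaeser}, with $C$ independent of $\delta$ and $L$,
\begin{gather}
|D\chi|\le\frac{C\delta\sqrt{1-\chi}}{1+|s|},\qquad|D^2\chi|\le\frac{C\delta}{(1+|s|)^2},\label{eq:chi}\\
\sqrt{s_i}\,|D_iY|\le CL^{-1/2},\qquad\sqrt{s_is_j}\,|D_{ij}Y|\le CL^{-1}.\label{eq:Y}
\end{gather}

Let $\phi:\ol I\times\R^d\to[0,1]$ and $\alpha:\R^d\to[0,1]$ be Lipschitz with $\alpha\phi=\phi$. Let $N$ be a constant with $N^2\ge1+|\nabla\alpha|^2+|\nabla\phi|^2+|\pa_t\phi|$. We put
\[
z=\Lambda(\alpha Y(u)),\qquad X=\lambda(z),\qquad\Theta=1-X\chi(u),
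\]
and define the \emph{excess entropy density}
\[
F=h(u)-X\chi(u)G(u)=P(u)+\Theta\,G(u).
\]
The factor $\Theta$ switches on the missing part $G$ of the entropy when a density is large, either at the point itself or across the interface. The associated dissipation is described by
\[
g^2=\sum_i\big(\omega(u_i)+\Theta(1-\omega(u_i))\big)|\nabla\sqrt{u_i}|^2,\qquad g_1^2=\sum_i\omega(u_i)|\nabla\sqrt{u_i}|^2,\qquad g_2^2=\Theta|\nabla\sqrt u|^2.
\]
Note that $0\le g_1,g_2\le g$ and $\Theta\ge\max\{1-X,1-\chi(u)\}$. Finally, let
\begin{gather*}
Q=I\times(\Om\cap\{\alpha>0\}),\qquad E=Q\cap\{v^2>k\},\\
E_\Gamma=\big(I\times(\Gamma\cap\{\alpha>0\})\big)\cap\big\{\max\nolimits_{i,\sm}u_i^\sm>k\big\},
\end{gather*}
and write $|E_\Gamma|=\iint_\Gamma\one_{E_\Gamma}$.

\begin{proposition}[Level-set estimate]\label{prop:level}
There are $\delta>0$ and $L_0,C<\infty$, and for each $L\ge L_0$ a constant $C_L$, such that
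\begin{multline}\label{eq:level}
\int_\Om\phi^2F\Big|_{t_1}^{t_2}+\mathfrak a\iint\phi^2g^2\le\frac C{\sqrt L}\iint_Qg_1^2+C\iint_E\big(|\nabla\phi|^2+|\pa_t\phi|\big)W\\
+C_L\big(N^2|E|+|E_\Gamma|\big).
\end{multline}
\end{proposition}

\begin{proof}
We omit the argument $u$. By Lemma~\ref{l:cut}(ii), $\phi^2X$ is admissible. We subtract~\eqref{eq:ren} with $\vp=\phi^2X$ and $\zeta=\chi G$ from~\eqref{eq:balance} with $\psi=\phi^2$. In view of~\eqref{eq:dtX}, this gives
\begin{equation}\label{eq:Fid}
\int_\Om\phi^2F\Big|_{t_1}^{t_2}=\iint F\,\pa_t(\phi^2)+\cL_u(\phi^2\Psi)-\cL_u(\alpha w\,DY),
\end{equation}
where
\[
\Psi=Dh-XD(\chi G)=DP+\Theta DG-XG\,D\chi,\qquad w=\Lambda^*\big(\phi^2\chi G\,D\lambda(z)\big).
\]

\noindent\emph{Step 1: Diffusion terms.} Differentiation gives
\[
\nabla\Psi_i=\frac{\omega(u_i)+\Theta(1-\omega(u_i))}{u_i}\nabla u_i-X\big(D_iG\,\nabla\chi+D_i\chi\,\nabla G+G\,\nabla D_i\chi\big)-D_i(\chi G)\nabla X.
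\]
We multiply by $A_i\nabla u_i$ and sum over $i$. The first term contributes at least $4\mathfrak ag^2$. By~\eqref{eq:G}--\eqref{eq:chi},
\begin{gather*}
\sum_i|D_iG||\nabla u_i|\le C(1+|u|)^{1/2}|\nabla\sqrt u|,\qquad\sum_i|D_i\chi||\nabla u_i|\le\frac{C\delta\sqrt\Theta\,g_1}{(1+|u|)^{1/2}},\\
G\sum_{i,j}|D_{ij}\chi||\nabla u_i||\nabla u_j|\le C\delta g_1^2.
\end{gather*}
The contribution of the second term is therefore at most $C\delta(g_1g_2+g_1^2)$ in modulus. We fix $\delta$ so small that this is at most $\mathfrak ag^2/2$. From now on constants may depend on $\delta$, and hence on the support of $\chi$. Dependence on $L$ is always indicated.

By~\eqref{eq:glaeser}, $|\nabla X|\le C\sqrt\Theta|\nabla z|$, so the third term contributes at most $Cg_2|\nabla z|$ in modulus. Hence
\begin{equation}\label{eq:coerc}
\sum_i\nabla\Psi_i\cdot A_i\nabla u_i\ge3\mathfrak ag^2-C|\nabla z|^2.
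\end{equation}
Lemma~\ref{l:transfer}, \eqref{eq:large} and~\eqref{eq:Y} yield
\begin{equation}\label{eq:z}
\iint|z|^2\le C|E|,\qquad\iint|\nabla z|^2\le CN^2|E|+\frac CL\iint_Qg_1^2.
\end{equation}

\noindent\emph{Step 2: Derivatives of $\phi$.} On $Q\setminus E$ we have $P=0$, $|u|\le C$ and $\Theta=1-X\le C|z|^2$. On $E$ we use $F\le h$ and $0\le p'(a)\le\omega(a)\log(1+a)$. Thus, on $Q$,
\[
F\le C(W\one_E+|z|^2),\qquad\sum_i|\Psi_i||\nabla u_i|\le C(W\one_E+|z|^2)^{1/2}g.
\]
By Young's inequality and~\eqref{eq:z}, the term $\iint F\pa_t(\phi^2)$ and the part of $\cL_u(\phi^2\Psi)$ containing $\nabla\phi$ are together at most
\[
\mathfrak a\iint\phi^2g^2+C\iint_E(|\nabla\phi|^2+|\pa_t\phi|)W+CN^2|E|.
\]

\noindent\emph{Step 3: Reaction and interface terms.} The function $B=\chi DP-G\,D\chi$ is bounded and vanishes where $\max_is_i\le k$. In the bulk we have $\Psi=\Theta Dh+XB$. Since $B$ is supported in the support of $\chi$,
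\[
\Psi\cdot f=-\Theta\,\dO+XB\cdot f\le C\one_E\qquad\text{on }Q.
\]
On $\Gamma$ the trace of $X$ does not depend on the compartment, so
\[
-\sum_\sm\Psi^\sm\cdot r^\sm=-(1-X)\,\dG-X\sum_\sm\big((1-\chi)Dh+B\big)(u^\sm)\cdot r^\sm.
\]
Where $\phi X\ne0$ we have $|\bs u|\le C_L$. There the last term is at most $C_L$ by~\eqref{eq:onesided}, and it vanishes outside $E_\Gamma$. The boundary part of $\cL_u(\phi^2\Psi)$ is thus at most $C_L|E_\Gamma|$.

\smallskip\noindent\emph{Step 4: The transfer term.} The function $w$ has zero traces, and $\|w\|_{L^\infty}\le C$. For any such function,~\eqref{eq:large} and~\eqref{eq:Y} give
\begin{equation}\label{eq:transfer}
|\cL_u(\alpha w\,DY)|\le\frac C{\sqrt L}\iint_Q\big(g_1|\nabla w|+g_1^2\big)+C_LN^2|E|.
\end{equation}
We have $|\nabla(\chi G)|\le C|\nabla\sqrt u|$ and $|D\lambda(z)|\le C\min\{\sqrt\Theta,|z|\}$. By Lemma~\ref{l:transfer}(ii) and~\eqref{eq:z},
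\[
\iint|\nabla w|^2\le C\iint\big(\phi^2g_2^2+N^2|z|^2+|\nabla z|^2\big)\le C\iint\phi^2g^2+C\iint_Qg_1^2+CN^2|E|.
\]
If $L_0$ is large, the right-hand side of~\eqref{eq:transfer} is therefore at most
\[
\mathfrak a\iint\phi^2g^2+\frac C{\sqrt L}\iint_Qg_1^2+C_LN^2|E|.
\]
Inserting this bound, \eqref{eq:coerc}, \eqref{eq:z} and Steps 2 and 3 into~\eqref{eq:Fid} proves~\eqref{eq:level}.
\end{proof}

\subsection{Stability estimate}

We add to the excess entropy the squared $L^2$ distance between $U$ and a truncation of $u$. Neither $\log U$ nor any norm of $\nabla U$ will appear.

\begin{proof}[Proof of Theorem~\ref{thm:wsu}]
Choose $K\ge K_0$ with $U_i\le K-1$ for all $i$. Take $k=K$, a fixed $\omega$, $\phi=\alpha=1$ and $I=(0,t)$. For a fixed large $L$, estimates~\eqref{eq:level} and~\eqref{eq:z} give
\begin{gather}
\int_\Om F\Big|_0^t+\frac{\mathfrak a}2\iint g^2\le C(|E|+|E_\Gamma|),\label{eq:global}\\
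\iint(|z|^2+\Theta^2)\le C|E|,\qquad\iint(|\nabla z|^2+|\nabla\Theta|^2)\le C\iint g^2+C|E|.\label{eq:Theta}
\end{gather}
Let $\zeta_i(s)=\chi(s)s_i$ and
\[
\eta_i=X\zeta_i(u)-U_i=(1-\Theta)u_i-U_i.
\]
If $u_i>K$ and $\Theta\le1/(2K)$, then $\eta_i\ge1/2$. Also $F\ge\Theta h(u)$, and $h(u)$ is bounded below by a positive constant on $E$. Therefore
\begin{equation}\label{eq:ind}
\one_E\le C(|\eta|^2+\Theta^2),\qquad\one_{E_\Gamma}\le C(|\bs\eta|^2+|\bs\Theta|^2),\qquad\one_E\le C(|\eta|^2+F).
\end{equation}

\noindent\emph{Step 1: Evolution of $\eta$.} By~\eqref{eq:ren.diff} we have $\eta_i\in\cW$, and clearly $|\eta|\le C$. With $e_i$ the $i$-th unit vector, Lemma~\ref{l:chain} gives
\[
\frac12\int_\Om\eta_i^2\Big|_0^t=\cL_u\big(\eta_iXD\zeta_i(u)\big)-\cL_U(\eta_ie_i)+\la\pa_tX,\eta_i\zeta_i(u)\ra.
\]
For the diffusion terms, \eqref{eq:large}, \eqref{eq:chi} and $|\nabla X|\le C\sqrt\Theta|\nabla z|$ imply
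\begin{gather*}
\Big|\sum_jXD_j\zeta_i(u)A_j\nabla u_j-A_i\nabla U_i-A_i\nabla\eta_i\Big|\le C(g_1+|\nabla z|),\\
\sum_j|\nabla(XD_j\zeta_i(u))||\nabla u_j|\le C(g_2|\nabla z|+g_1g_2+g_1^2).
\end{gather*}
The difference $XD\zeta_i(u)\cdot f(u)-f_i(U)$ is bounded. Outside $E$ it equals $(1-\Theta)f_i(u)-f_i(U)$, and there $|u-U|\le|\eta|+C\Theta$. By~\eqref{eq:ind} its modulus is thus at most $C(|\eta|+\Theta)$ everywhere. On $\Gamma$ the factor $X$ vanishes where $|\bs u|$ is large, so the same reasoning gives
\[
|XD\zeta_i(u^\sm)\cdot r^\sm(\bs u)-r_i^\sm(\bs U)|\le C(|\bs\eta|+|\bs\Theta|).
\]
The term containing $\pa_tX$ equals $\cL_u(w\,DY(u))$ with $w=\Lambda^*(\eta_i\zeta_i(u)D\lambda(z))$. We estimate it by~\eqref{eq:transfer}, using
\[
\|w\|_{L^\infty}\le C,\qquad\|\nabla w\|_{L^2}\le C\big(\|\nabla\eta\|_{L^2}+\|g_2\|_{L^2}+\|z\|_{\LH}\big).
\]
Summing over $i$ and applying Young's inequality and~\eqref{eq:Theta}, we arrive at
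\begin{equation}\label{eq:eta}
\frac12\int_\Om|\eta|^2\Big|_0^t+\frac{\mathfrak a}2\iint|\nabla\eta|^2\le C_1\iint g^2+C|E|+C\iint|\eta|^2+C\iint_\Gamma(|\bs\eta|^2+|\bs\Theta|^2).
\end{equation}

\noindent\emph{Step 2: Gronwall argument.} Let $C_2=2(C_1+1)/\mathfrak a$ and $\mathcal E(t)=\int_\Om(C_2F+\frac12|\eta|^2)(t)$. We add $C_2$ times~\eqref{eq:global} to~\eqref{eq:eta} and bound $|E_\Gamma|$ by~\eqref{eq:ind}. By~\eqref{eq:trace} and~\eqref{eq:Theta}, the boundary integrals are absorbed by $\iint(g^2+\frac{\mathfrak a}2|\nabla\eta|^2)$, up to $C|E|+C\iint|\eta|^2$. The last inequality in~\eqref{eq:ind} now gives $\mathcal E(t)\le\mathcal E(0)+C\int_0^t\mathcal E$. Hence $\mathcal E(t)\le e^{Ct}\mathcal E(0)$.

\smallskip\noindent\emph{Step 3: Coercivity.} It remains to compare $\mathcal E$ with $\int_\Om\mathfrak e(|u-U|)$ at a fixed time $t$. Let $E_t=\{v(t)^2>K\}$, and note that $\int_\Om|z(t)|^2\le C|E_t|$. Both functionals control $|E_t|$, by~\eqref{eq:ind} and because $|u-U|\ge1$ on $E_t$. On $E_t$, the quantities $1+F$ and $\mathfrak e(|u-U|)$ are both comparable to $1+h(u)$, by~\eqref{eq:G}, and $\eta$ is bounded. Outside $E_t$ we have $F\le C|z|^2$ and $|\eta-(u-U)|\le C|z|$, while $\mathfrak e(|u-U|)$ is comparable to $|u-U|^2$. The two functionals are therefore comparable, which completes the proof.
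\end{proof}

\section{Partial regularity}\label{sec:reg}

\subsection{A local boundedness criterion}

For $t_0>0$ and $x_0\in\ol\Om$ we write
\[
I_R=(t_0-R^2,t_0)\cap(0,\infty),\qquad B_R=B_R(x_0),\qquad Q_R=I_R\times(B_R\cap\Om).
\]

\begin{proposition}\label{prop:eps}
For every $K\ge K_0$ there is $\ve_K\in(0,1]$, independent of $u$, with the following property. Let $0<R\le\ve_K$, and assume that $t_0\ge R^2$ or that $\max_iu_{0,i}\le K$. If
\[
R^{-d-2}\iint_{Q_R\cap\{v^2>K\}}W\le\ve_K,
\]
then $\max_iu_i\le4K$ a.e.\ in $Q_{R/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Caccioppoli inequality.} Set
\[
[w]_a^2=\sup_{I_a}\int_{B_a\cap\Om}w^2+\iint_{Q_a}|\nabla w|^2,
\]
and let $\mathsf s(a,\kappa)$ be the measure of $\{\max_\sm v^\sm>\kappa\}$ in $I_a\times(B_a\cap\Gamma)$. We claim that, for $R/2\le R'<R''\le R$ and $\sqrt K\le\kappa\le2\sqrt K$,
\begin{equation}\label{eq:cacc}
[(v-\kappa)_+]_{R'}^2\le\frac C{(R''-R')^2}\iint_{Q_{R''}\cap\{v>\kappa\}}W+C\,\mathsf s(R'',\kappa).
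\end{equation}
Let $k=\kappa^2$ and $R'\le a<b\le R''$. Choose $\phi$ and $\alpha$ such that $\phi=1$ on $Q_a$, $\phi=0$ at time $t_0-b^2$, $\{\alpha>0\}\subset B_b$ and $N\le C/(b-a)$. We apply~\eqref{eq:level} with $t_1=\inf I_b$ and $t_2\in I_a$. The term at $t_1$ vanishes. Indeed, either $\phi(t_1)=0$, or $t_1=0$ and $\max_iu_{0,i}\le K$, in which case $F(0)=0$.

The quantity $\mathcal J(a)=\sup_{I_a}\int_{B_a\cap\Om}P(u)+\mathfrak a\iint_{Q_a}g_1^2$ is bounded by~\eqref{eq:finite}. We have $F\ge P$, and $W\ge1$ on $E$. Fixing $L$ large, we thus obtain
\[
\mathcal J(a)\le\frac12\mathcal J(b)+\frac C{(b-a)^2}\iint_{Q_{R''}\cap\{v>\kappa\}}W+C\,\mathsf s(R'',\kappa).
\]
Iterating this inequality along the radii $R''-(3/4)^j(R''-R')$ bounds $\mathcal J(R')$ by the right-hand side of~\eqref{eq:cacc}. Now let $\omega\uparrow\one_{(k,\infty)}$. For $s_i>k$, the values $p(s_i)$ increase to $s_i\log(s_i/k)-s_i+k\ge(\sqrt{s_i}-\kappa)^2$. The limit of $g_1^2$ dominates $|\nabla(v-\kappa)_+|^2$. This proves~\eqref{eq:cacc}.

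\smallskip\noindent\emph{Step 2: De Giorgi iteration.} Put
\[
R_j=\frac R2+\frac R{2^{j+2}},\qquad\kappa_j=(2-2^{-j})\sqrt K,\qquad\mathcal U_j=R^{-d}\,[(v-\kappa_j)_+]_{R_j}^2.
\]
Since $\mathsf s(R,\kappa_0)\le CR^{d+1}$, estimate~\eqref{eq:cacc} gives $\mathcal U_0\le C\ve_K$. Let $R_j'=(R_j+R_{j+1})/2$. We apply~\eqref{eq:emb} on $I_{R_j}$ to the product of $(v-\kappa_j)_+$ with a spatial cut-off between $B_{R_j'}$ and $B_{R_j}$. The right-hand side of~\eqref{eq:emb} is then at most $C4^jR^d\mathcal U_j$. Where $v>\kappa_{j+1}$ we have $1\le v\le2^{j+2}(v-\kappa_j)$ and $W\le Cv^{2+4/d}$. Consequently,
\[
\iint_{Q_{R_j'}\cap\{v>\kappa_{j+1}\}}W\le C^{j+1}(R^d\mathcal U_j)^{1+2/d},\qquad\mathsf s(R_j',\kappa_{j+1})\le C^{j+1}(R^d\mathcal U_j)^{1+1/d}.
\]
By~\eqref{eq:cacc},
\[
\mathcal U_{j+1}\le C^{j+1}\big(\mathcal U_j^{1+2/d}+R\,\mathcal U_j^{1+1/d}\big).
\]
If $\ve_K$ is small enough, this recursion forces $\mathcal U_j\to0$. Hence $v\le2\sqrt K$ a.e.\ in $Q_{R/2}$.
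\end{proof}

\subsection{Singular set, short times and large times}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(a)]
Let $\mu=(|\nabla\sqrt u|^2+\dO(u))\,dx\,dt$ and fix $\gamma\in(0,1)$. For $(t_*,x_*)\in(0,\infty)\times\ol\Om$ put $\mathcal C_R=(t_*-R^2,t_*+R^2)\times(B_R(x_*)\cap\Om)$. By Vitali's covering lemma, the condition
\begin{equation}\label{eq:density}
\mu(\mathcal C_R)\le R^{d+2\gamma}\qquad\text{for all sufficiently small }R
\end{equation}
fails only on a set of locally finite $(d+2\gamma)$-dimensional parabolic Hausdorff measure. Since $\gamma$ is arbitrary, the dimension bound follows once we show that~\eqref{eq:density} implies $(t_*,x_*)\notin\Sigma$. In the following three steps, constants may depend on $u$ and on this point.

\smallskip\noindent\emph{Step 1: Bounded averages.} Let $x_*\in\ol\Om_\sm$. If $x_*\in\Om_\sm$, set $O_R=B_R(x_*)$. Otherwise let $O_R=\{|x'|<R,\ 0<x_d<R\}$ in a chart of $\Om_\sm$ centred at $x_*$. For some $c>0$ and all small $R$ we have $B_{cR}(x_*)\cap\Om_\sm\subset O_R\subset B_{R/c}(x_*)$, and Poincar\'e's inequality holds on $O_R$ with constant $CR$. Choose Lipschitz functions $\alpha_R\ge0$ with compact support in $O_R$ such that $\int\alpha_R=1$ and $\alpha_R+R|\nabla\alpha_R|\le CR^{-d}$. Define
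\[
\ell=\log(1+h(u)),\qquad m_R(t)=\int\alpha_R\,\ell(t).
\]
By~\eqref{eq:q}, $|\nabla\ell|\le q/(1+h(u))\le C|\nabla\sqrt u|$. We use~\eqref{eq:ren} with $\vp=\alpha_R$ and $\zeta=S_M(\log(1+h))$, where $S_M$ is as in Section~\ref{sec:balance}, and let $M\to\infty$. For $|t-t_*|<R^2$ this gives
\[
|m_R(t)-m_R(t_*)|\le CR^{-d-1}\iint_{\mathcal C_{R/c}}|\nabla\sqrt u|+CR^{-d}\mu(\mathcal C_{R/c})\le CR^\gamma.
\]
Poincar\'e's inequality gives $|m_R(t)-m_{R/2}(t)|\le CR^{1-d}\int_{O_R}|\nabla\sqrt u(t)|$. Averaging over $|t-t_*|<R^2/4$, we find $|m_R(t_*)-m_{R/2}(t_*)|\le CR^\gamma$. Summation shows that there is $m^*\in(0,\infty)$ with $m_R(t)\le m^*$ for all small dyadic $R$ and all $|t-t_*|<R^2$.

\smallskip\noindent\emph{Step 2: Decay of the excess.} For such $R$ and $t$, Chebyshev's inequality shows that $O_R\cap\{\ell(t)\le2m^*\}$ has measure at least $R^d/C$. On this set $v\le\kappa$ for a constant $\kappa$. We choose $\kappa$ independent of $\sm$ and so large that $K:=4\kappa^2\ge K_0$. Poincar\'e's inequality for functions that vanish on a fixed fraction of $O_R$ yields
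\[
\int_{O_R}(v(t)-\kappa)_+^2\le CR^2\int_{O_R}|\nabla\sqrt u(t)|^2.
\]
We integrate in time and sum over $\sm$. Since $v\le2(v-\kappa)$ on $\{v^2>K\}$, it follows that $R^{-d-2}\iint_{\mathcal C_R\cap\{v^2>K\}}v^2\le CR^{2\gamma}$ for all small $R$.

\smallskip\noindent\emph{Step 3: Conclusion.} For $\beta\in(0,1)$ we have $W\le C_\beta v^{2+4\beta/d}$ on $\{v^2>K\}$. Since $v\in L^{2+4/d}$ locally in time, H\"older's inequality gives
\[
R^{-d-2}\iint_{\mathcal C_R\cap\{v^2>K\}}W\le C_\beta R^{2\gamma(1-\beta)-\beta(d+2)}.
\]
The exponent is positive for small $\beta$. For small $R$ we may thus apply Proposition~\ref{prop:eps} with $x_0=x_*$ and $t_0=t_*+R^2/8$. It shows that $u$ is bounded near $(t_*,x_*)$.

Finally, let the support of $\Psi\in\cT^n$ avoid $\Sigma$. Then $u$ is bounded near this compact set in all compartments, so each $\Psi_i$ is admissible. The weak formulation follows from~\eqref{eq:ren} with a truncation that equals $s_i$ on a large ball.
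\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(b) and (c)]
Theorem~\ref{thm:balance} and~\eqref{eq:emb} give
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\int_\Om v(t)^2+\int_0^\infty\!\!\int_\Om|\nabla\sqrt u|^2+\sup_{t\ge0}\int_t^{t+2}\!\!\int_\Om v^{2+4/d}\le C,
\end{equation}
where $C$ depends on $u$ only through an upper bound for $H(u_0)$. We also use that $W\le Cv^{2+2/d}$ for $v\ge1$.

(b) Let $\max_iu_{0,i}\le K$ with $K\ge K_0$. By~\eqref{eq:unif} and H\"older's inequality, $\int_0^T\!\int_{\{v^2>K\}}W\le C_KT^{1/(d+2)}$ for $T\le1$. We apply Proposition~\ref{prop:eps} with $R=\ve_K$, a sufficiently small $t_0=T_K\le R^2/4$, and all $x_0$. This gives $\max_iu_i\le4K$ on $[0,T_K]$, where $T_K>0$ does not depend on $u$.

Let $T^*$ be the supremum of all $T$ such that $u$ is bounded on $(0,T)\times\Om$. For $T<T^*$ every test function is admissible, so $u$ is a bounded weak solution on $[0,T]$. Uniqueness follows from Theorem~\ref{thm:wsu}. Time shifts of $u$ are again renormalised solutions. Hence, if $T^*<\infty$, then $\max_i\|u_i(t)\|_{L^\infty}>K$ whenever $T^*-T_K<t<T^*$. This holds for every $K\ge K_0$.

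(c) By~\eqref{eq:unif} there is $\kappa$, depending only on the bound for $H(u_0)$, such that $K:=4\kappa^2\ge K_0$ and $|\{v(t)>\kappa\}|\le\frac12\min_\sm|\Om_\sm|$ for all $t$. Poincar\'e's inequality in each compartment gives $\int_{\{v^2>K\}}v^2\le C\int_\Om|\nabla\sqrt u|^2$ for a.e.\ $t$. By the Cauchy--Schwarz inequality and~\eqref{eq:unif},
\[
\sum_{j\ge0}\Big(\int_j^{j+2}\!\!\int_{\{v^2>K\}}W\Big)^2\le C\sum_{j\ge0}\int_j^{j+2}\!\!\int_\Om|\nabla\sqrt u|^2\le C.
\]
Thus the integral on the left exceeds $\ve_K^{d+3}$ for at most $C\ve_K^{-2d-6}$ indices $j$. For every other $j$, Proposition~\ref{prop:eps} with $R=\ve_K$ gives $\max_iu_i\le4K$ on $[j+1,j+2]\times\Om$.
\end{proof}

\section{Existence of renormalised solutions}\label{sec:ex}

We follow the scheme of~\cite{Fis15}. We first pass to the limit in an almost linear truncation, at the price of a small defect, and then apply the chain rule. The interface terms are controlled by the cut-offs $X_M$.

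\subsection{Approximation and compactness}

For $0<\ve\le1/K_0$ we replace $f$, $r^\sm$ and $u_{0,i}$ by
\[
\theta(\ve|s|)f(s),\qquad\theta(\ve|\bs s|)r^\sm(\bs s),\qquad\min\{u_{0,i},1/\ve\}.
\]
Hypotheses \ref{hp:A}--\ref{hp:r} are preserved. Extended to negative arguments by taking positive parts, the new rates are bounded and globally Lipschitz. Linear parabolic theory, \eqref{eq:trace} and Banach's fixed point theorem give a global weak solution $u_\ve$. Testing with $(u_{\ve,i})_-$ and $(u_{\ve,i}-2/\ve)_+$ shows that $0\le u_{\ve,i}\le2/\ve$.

We apply Lemma~\ref{l:chain} to $h(u_\ve+\ve')$ and let $\ve'\downarrow0$, using~\eqref{eq:onesided} and Fatou's lemma. This gives
\begin{equation}\label{eq:apriori}
H(u_\ve(t))+\int_0^t\mathcal D_\ve(u_\ve)\le H(u_0),
\end{equation}
where $\mathcal D_\ve$ is formed with the modified rates. By Lemma~\ref{l:chain} again, $u_\ve$ is a renormalised solution of the modified problem. Lemma~\ref{l:cut}(iii) therefore applies to $u_\ve$, with constants independent of $\ve$.

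For $c>0$ and $\delta\in(0,1]$ define the truncations
\[
Z_i(s)=c+\theta\big(\delta\log(1+|s|^2)\big)(s_i-c),\qquad i=1,\dots,n.
\]
With $C$ depending on $c$ but not on $\delta$, they satisfy
\begin{equation}\label{eq:Z}
\sqrt{s_js_l}\,|D_{jl}Z_i(s)|\le C\delta,\qquad|Z(s)-s|\le C\delta(1+h(s)).
\end{equation}

\begin{lemma}[Compactness]\label{l:compact}
Along a subsequence, and for every $T<\infty$, we have $u_\ve\to u$ a.e.\ and in $L^1((0,T)\times\Om)$, $\sqrt{u_{\ve,i}}\rightharpoonup\sqrt{u_i}$ in $L^2(0,T;H^1(\Om))$, and $\bs u_\ve\to\bs u$ a.e.\ on $(0,T)\times\Gamma$. Moreover, $H(u(t))\le H(u_0)$ for a.e.\ $t$, and $\int_0^\infty\mathcal D(u)\le H(u_0)$.
\end{lemma}

\begin{proof}
For fixed $\delta$, the functions $Z(u_\ve)$ are bounded in $L^2(0,T;H^1(\Om))$. By~\eqref{eq:ren} with interior test functions, their time derivatives are bounded in $L^1(0,T;H^{-l}(\Om))$ for $l>1+d/2$. They are thus relatively compact in $L^2((0,T)\times\Om)$ by the Aubin--Lions--Simon lemma~\cite[Corollary~4]{Sim87}. By~\eqref{eq:apriori} and~\eqref{eq:Z}, $\|Z(u_\ve(t))-u_\ve(t)\|_{L^1}\le C\delta$. Hence $(u_\ve)$ is relatively compact in $L^1((0,T)\times\Om)$.

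Along a diagonal subsequence, $\sqrt{u_{\ve,i}}$ then converges strongly in $L^2$ and weakly in $L^2(0,T;H^1(\Om))$. Its traces converge in $L^2$ by~\eqref{eq:trace}, and a further subsequence converges a.e. The bounds follow from~\eqref{eq:apriori} by weak lower semicontinuity and Fatou's lemma, since $\dO$ and $\dG$ are lower semicontinuous.
\end{proof}

\subsection{Renormalised formulation}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $u$ be the limit from Lemma~\ref{l:compact}. Let $\zeta$ be a truncation, and let $\vp$ be admissible for $u$ with compact support in time. Choose $c$ such that $\zeta$ is constant on $\{\sum_is_i\ge c\}$. The map $Z$ sends this set into itself. For small $\delta$ it is the identity near $\{\sum_is_i\le c\}$, and then
\begin{equation}\label{eq:zetaZ}
\zeta\circ Z=\zeta,\qquad(D\zeta)\circ Z=D\zeta,\qquad D_jZ_i=\delta_{ij}\ \text{ on the support of }D\zeta.
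\end{equation}

\noindent\emph{Step 1: An equation with small defect.} Put $X_{M,\ve}=\lambda(\Lambda Y_M(u_\ve))$ and $X_M=\lambda(\Lambda Y_M(u))$. As $\ve\to0$, the functions $X_{M,\ve}$ converge to $X_M$ in $L^2$ and are bounded in $\cV$. By~\eqref{eq:trace} their traces converge in $L^2$ as well. For $\psi\in\cV^n$ define
\begin{multline*}
\ell_M(\psi)=\sum_{i,j}\iint X_MD_jZ_i(u)\big(\psi_if_j(u)-\nabla\psi_i\cdot A_j\nabla u_j\big)\\
-\sum_{i,j}\iint_\Gamma\sum_\sm X_M\,\psi_i^\sm D_jZ_i(u^\sm)\,r_j^\sm(\bs u).
\end{multline*}
We write down~\eqref{eq:ren.diff} for $X_{M,\ve}Z_i(u_\ve)$ with test function $\psi_i\in\cT$ and sum over $i$. By~\eqref{eq:apriori} and~\eqref{eq:Z}, the terms containing $D^2Z$ are at most $C\delta\|\psi\|_{L^\infty}$ in modulus. By Lemma~\ref{l:cut}(iii), those containing $\nabla X_{M,\ve}$ or $\pa_tX_{M,\ve}$ are at most $C_\delta M^{-1/4}\|\psi\|_{\cV}$.

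The remaining terms converge to $\ell_M(\psi)$. Indeed, the diffusion term is the product of $\nabla\sqrt{u_{\ve,j}}$ with a factor that converges strongly in $L^2$. The other integrands converge in measure and are uniformly bounded, because $DZ$ has compact support and $X_{M,\ve}=0$ on $\Gamma$ unless $|\bs u_\ve|\le C_M$. Thus $w=X_MZ(u)$ satisfies
\begin{equation}\label{eq:defect}
\Big|\iint w\cdot\pa_t\psi+\ell_M(\psi)\Big|\le C\delta\|\psi\|_{L^\infty}+C_\delta M^{-1/4}\|\psi\|_{\cV}\qquad\text{for all }\psi\in\cT^n.
\end{equation}

\noindent\emph{Step 2: Removal of the defect.} Let the superscript $(j)$ denote mollification in time with an even kernel of width $1/j$. We insert $\psi=\big(\vp^{(j)}D\zeta(w^{(j)})\big)^{(j)}$ in~\eqref{eq:defect}. As $j\to\infty$, these functions converge boundedly to $\vp D\zeta(w)$, and
\[
\iint w\cdot\pa_t\psi=\iint\zeta(w^{(j)})\,\pa_t\vp^{(j)}\longrightarrow\la\pa_t\vp,\zeta(w)\ra.
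\]
Estimate~\eqref{eq:XM} does not use the equation, and it shows that $X_M\to1$ boundedly. In particular, $\|w\|_{\cV}\le C_\delta$ uniformly in $M$. We obtain
\[
\big|\la\pa_t\vp,\zeta(w)\ra+\ell_M(\vp D\zeta(w))\big|\le C\delta+C_\delta M^{-1/4}.
\]
Now let $M\to\infty$, so that $w\to Z(u)$ boundedly. The boundary term converges by dominated convergence, since $r^\sm(\bs u)$ is bounded where the traces of $\vp$ do not vanish. By~\eqref{eq:zetaZ}, the result is
\[
\big|\la\pa_t\vp,\zeta(u)\ra+\cL_u(\vp D\zeta(u))\big|\le C\delta.
\]
Letting $\delta\to0$ gives~\eqref{eq:ren} for $\vp$ with compact support in time. Hence~\eqref{eq:ren.diff} holds for all admissible $\vp$.

\smallskip\noindent\emph{Step 3: Continuity in time and initial value.} By~\eqref{eq:ren.diff}, $\psi Z_i(u)\in\cW$ for all $\psi\in C_c^\infty(\Om)$. Since $Z$ is bounded, Lemma~\ref{l:chain} shows that $Z(u)\in C([0,T];L^1)$. By~\eqref{eq:Z}, $Z(u)\to u$ in $L^\infty(0,T;L^1)$ as $\delta\to0$. Thus $u$ has a representative in $C([0,\infty);L^1)$. It satisfies~\eqref{eq:finite} by Fatou's lemma, and~\eqref{eq:ren} follows from~\eqref{eq:ren.diff}.

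For $\psi\in C_c^\infty(\Om)$ and $t\le1$, identity~\eqref{eq:ren} for $Z(u_\ve)$, together with~\eqref{eq:apriori} and~\eqref{eq:Z}, gives
\[
\Big|\int_\Om\psi\,\big(u_\ve(t)-u_\ve(0)\big)\Big|\le C_{\delta,\psi}\sqrt t+C\delta\|\psi\|_{L^\infty}.
\]
Letting $\ve\to0$, then $t\to0$, and finally $\delta\to0$, we conclude that $u(0)=u_0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Comparison with the reflection-based solution concept}

In~\cite{HT26} there are two compartments, and $r^\sm$ vanishes outside a compact interface $\Gamma_0$. Each point of $\Gamma_0$ has a neighbourhood $V$ with a measure-preserving involution $\Phi$ of $\Om\cap V$. This map extends to a bi-Lipschitz homeomorphism between $\ol\Om_1\cap V$ and $\ol\Om_2\cap V$ that fixes $\Gamma_0\cap V$ pointwise. Put $\tilde u=u\circ\Phi$. In our notation, a renormalised solution in the sense of~\cite[Definition~2.2]{HT26} is a function with the following three properties.
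\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $H(u)\in L^\infty(0,\infty)$ and $\nabla\sqrt{u_i}\in L^2((0,\infty)\times\Om)$.
\item\label{R2} Identity~\eqref{eq:ren} holds with $t_1=0$, the value $u_0$ at $t_1$, and a.e.\ $t_2$, for all $\vp$ that are smooth on each $\ol\Om_\sm$ and vanish near $\Gamma_0$.
\item\label{R3} In the same sense, for all truncations $\xi(s,\tilde s)$ on $[0,\infty)^{2n}$ and all $\psi=\one_{\Om_\sm}\psi_0$ with $\psi_0\in C_c^\infty([0,\infty)\times V)$,
\begin{equation}\label{eq:HT}
\int_\Om\psi\,\xi(u,\tilde u)\Big|_{t_1}^{t_2}-\la\pa_t\psi,\xi(u,\tilde u)\ra=\cL_u\big(\psi D_s\xi(u,\tilde u)\big)+\cL_u\big((\psi D_{\tilde s}\xi(u,\tilde u))\circ\Phi\big).
\end{equation}
\end{enumerate}
It is called dissipative if $H(u(t))+\int_0^t\mathcal D(u)\le H(u_0)$ for a.e.\ $t$. With $\tau$ the index of the other compartment, the interface term in~\eqref{eq:HT} is
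\[
-\iint_{\Gamma}\psi_0\big(D_s\xi(u^\sm,u^\tau)\cdot r^\sm(\bs u)+D_{\tilde s}\xi(u^\sm,u^\tau)\cdot r^\tau(\bs u)\big).
\]

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
\emph{Step 1: \ref{R1}--\ref{R3} imply item 1 of Definition~\ref{def:ren}.} Let
\[
\hat S_M(a)=\int_0^a\theta\big(M^{-1}\log(2+b)\big)\,db,\qquad\text{so that}\qquad|\hat S_M''(a)|\le\frac C{(2+a)\log(2+a)}.
\]
We use~\eqref{eq:HT} with $\xi=\hat S_M(h(s+\ve)+h(\tilde s+\ve))$ and with $\psi\ge0$ independent of $t\in I$. The left-hand side and all gradient terms are bounded uniformly in $\ve$ and $M$. This follows from \ref{R1} and from~\eqref{eq:q}, which also holds for $h(\cdot+\ve)$. We let $\ve\downarrow0$, using~\eqref{eq:onesided} and Fatou's lemma. This bounds
\[
\iint\psi\,\hat S_M'\,\big(\dO(u)+\dO(\tilde u)\big)+\iint_\Gamma\psi_0\,\hat S_M'\,\dG(\bs u)
\]
uniformly in $M$, where $\hat S_M'$ is evaluated at $h(u)+h(\tilde u)$. Letting $M\to\infty$ shows that $\dO(u)$ and $\dG(\bs u)$ are integrable near $\Gamma_0$. Away from $\Gamma_0$ the same argument applies with \ref{R2}. Continuity in time follows from \ref{R2} as in Step~3 of the proof of Theorem~\ref{thm:ex}, and letting $t_2\to0$ in \ref{R2} gives $u(0)=u_0$.

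\smallskip\noindent\emph{Step 2: \ref{R1}--\ref{R3} imply item 2.} Let $\vp$ be admissible. After subtracting a constant, we may assume that $\zeta$ has compact support. By a partition of unity we may assume that $\vp$ lives in one compartment, and that it is supported either away from $\Gamma_0$ or in one of the sets $V$. In the first case,~\eqref{eq:ren} follows from \ref{R2} and the product rule of Lemma~\ref{l:chain}.

In the second case we take
\[
\xi(s,\tilde s)=\zeta(s)\,\theta\big((h(s)+h(\tilde s))/M\big).
\]
This function is allowed in~\eqref{eq:HT}, by Step~1 and the proof of Lemma~\ref{l:cut}(i). Thus $\xi(u,\tilde u)$, multiplied by a smooth cut-off in $V$, belongs to $\cW$. The product rule then gives~\eqref{eq:HT} with $\psi=\vp$ on any interval $I$. Consider the terms in which a derivative falls on $\theta$. The reaction and interface terms among them are at most $CM^{-1}\int_I\mathcal D(u)$ in modulus, and the gradient terms are $O(M^{-1/4})$ by~\eqref{eq:q}. The other terms converge to those of~\eqref{eq:ren} as $M\to\infty$, since $\vp$ is admissible.

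\smallskip\noindent\emph{Step 3: The converse.} Let $u$ satisfy Definition~\ref{def:ren}. By Theorem~\ref{thm:balance} it satisfies \ref{R1} and the dissipation inequality. Property \ref{R2} follows by using $\vp X_M$ in~\eqref{eq:ren} and letting $M\to\infty$ with the help of Lemma~\ref{l:cut}(iii).

For \ref{R3} it suffices to treat $\xi=\zeta_1(s)\zeta_2(\tilde s)$ with compactly supported $\zeta_1,\zeta_2$. Indeed, up to a constant, every truncation is a $C^2$ limit of sums of such products with uniformly bounded supports. By~\eqref{eq:ren.diff}, the functions $w_l=X_M\zeta_l(u)$ lie in $\cW$. Since $\Phi$ is a measure-preserving bi-Lipschitz involution, $\alpha\,w_2\circ\Phi\in\cW$ for $\alpha\in C_c^\infty(V)$, with
\[
\la\pa_t(\alpha\,w_2\circ\Phi),\hat\psi\ra=\la\pa_tw_2,(\alpha\hat\psi)\circ\Phi\ra\qquad\text{for }\hat\psi\in\cV.
\]
Choose $\alpha=1$ on the spatial support of $\psi$, and apply the product rule to $\psi\,w_1\,(\alpha\,w_2\circ\Phi)$. As $M\to\infty$, the terms containing derivatives of $X_M$ vanish by Lemma~\ref{l:cut}(iii). The interface integrands are uniformly bounded, because both $\zeta_1$ and $\zeta_2$ have compact support. The limit is~\eqref{eq:HT}.
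\end{proof}

\end{document}
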